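\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{assump}{Assumption}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathcal{C}}
\def\Cb{\overline{\mathcal{C}}}
\def\Cob{\mathcal{C}ob}
\def\E{\mathcal{E}}
\def\Per{\mathcal{P}}
\def\Tot{\mathcal{T}}
\def\Reg{\mathcal{R}}
\def\K{\mathcal{K}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\Ball{\mathbb{B}}
\def\StM{\mathcal{S}t\mathcal{M}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\Curv}{Curv}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}
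\DeclareMathOperator{\Ner}{Ner}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Stabilizing by compression]
{Stabilizing by compression: A surface model for the three--dimensional
cobordism category and its $\Omega$--spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We stabilize the moduli spaces of surfaces by identifying a pinched surface
with its normalization, and we determine the resulting infinite loop space.
It is $\Omega^{\infty-1}MTSO(3)$. More precisely, compression bodies form a
subcategory of the oriented three--dimensional cobordism category which has
the same classifying space. This holds integrally, for any boundary, and with
principal bundles for any discrete group. We obtain a decomposition of
$\Omega^{\infty-1}MTSO(3)$ in terms of curve complexes, in which the inclusion
of the part of genus at most $g$ is $(2g+1)$--connected. We give applications
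to the surface operad and to the homology of groups.
\end{abstract}

\maketitle

\section*{Introduction}

Kaufmann \cite{Ka} realized the little $k$--cubes on surfaces, paying for the
dimension $k$ with genus. What makes this work is a stabilization. When a
handle of a surface degenerates, one continues with the surface of lower genus
from which the handle has been removed. He carried this out for tree--like arc
families and proposed to apply it to moduli spaces in general. He asked which
$\Omega$--spectrum would come out, and expected a close relation to the picture
of Segal and Tillmann \cite{Ti}. For abelian varieties the same procedure gives
the Satake compactification, whose stable rational cohomology was computed by
Charney and Lee \cite{CL}.

We answer the homotopy theoretic form of this question. Pinching curves,
normalizing and dropping spheres is recorded by a compression body, that is by
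a three--dimensional cobordism with only $0$-- and $1$--handles. Closed surfaces
and compression bodies form a category $\C$. Its classifying space $|\C|$ is
the union of the moduli spaces of all closed surfaces, each one attached at
infinity to those of its compressions. Our main result, Theorem \ref{main},
says that the inclusion into the full cobordism category is an equivalence:
\[
|\C|\ \simeq\ |\Cob_3|\ \simeq\ \Omega^{\infty-1}MTSO(3).
\]
Stabilizing by adding handles leads to $MTSO(2)$, by the theorem of Madsen and
Weiss \cite{MW}. Stabilizing by compressing them leads to the next
Madsen--Tillmann spectrum.

The left hand side is two--dimensional in nature, since a compression body is
just a normal subgroup of a surface group generated by disjoint simple curves.
In particular it is filtered by genus. The layers are built from curve
complexes, and the inclusion of the part of genus at most $g$ is
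$(2g+1)$--connected (Theorem \ref{genus}). This is the same rate at which genus
buys dimension in \cite{Ka}, where the binary operations of genus at most $g$
form the sphere $S^{2g+1}\subset S^\infty$. Allowing boundary circles, we obtain
a stabilized surface operad, which becomes an $E_\infty$ operad when closed
components are discarded. We do not construct the strict thickening of the arc
operad conjectured in \cite{Ka}. All our identifications are made up to
coherent homotopy.

The theorem can also be read as a statement about parametrized surgery.
Galatius, Madsen, Tillmann and Weiss \cite{GMTW} showed that handles of top
index are not needed in a cobordism category. Galatius and Randal-Williams
\cite[Theorem 3.1]{GRW1} showed that one may restrict to $d$--dimensional
cobordisms which are $\kappa$--connected relative to their outgoing boundary, as
long as $2\kappa\le d-2$. For $d=3$ these results remove the $3$--handles. We
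remove the $2$--handles as well, which is the case $2\kappa=d-1$. The weight
theorems of Hebestreit and Steimle \cite{HS} are algebraic analogues.

Two other sources lead one to expect such a result. One is Lurie's sketch of
the cobordism hypothesis \cite[\S3.4]{Lu2}, in which $1$--handles are determined
by $0$--handles through an adjunction. The other is the genus filtration of
$MTSO(2)$ announced by Barkan and Steinebrunner \cite{BS}, which is constructed
from modular $\infty$--operads. We use neither of them, and the proof of Theorem
\ref{main} does not use homological stability.

Our method is to let the boundary of the surfaces vary. Genauer's fibration
\cite{Ge} then reduces the theorem to a statement about surfaces alone: the
category of surfaces with a flag of compressions, with embeddings as morphisms,
is contractible. We prove this by cutting along the compressing curves,
shrinking the pieces to genus zero and capping them off with discs.

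The paper is organized as follows. The first section reviews cobordism
categories and compression bodies. The second section proves the contractibility
statement. In the third section we identify the $\Omega$--spectrum. The fourth
section treats the genus filtration. The last section contains the applications,
and the Appendix gives a dictionary to arcs, nodal curves and symplectic
lattices.

\section{Reviewing cobordisms and compression bodies}

\subsection{Conventions}

\begin{assump}
We fix a discrete group $G$, which the reader may take to be trivial. Manifolds
are smooth, compact and oriented, and may be empty or disconnected. Each carries
a principal $G$--bundle. Embeddings and diffeomorphisms preserve orientations
and are covered by bundle maps.
\end{assump}

By a category we mean an $\infty$--category \cite{Lu1}. Topologically enriched
categories and Segal spaces are regarded as such. We write $\Ner_q$ for the
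space of chains of $q$ morphisms and $|\cdot|$ for the classifying space.
Colimits are homotopy colimits, and equivalences of spaces are weak
equivalences. We use the following standard facts.
\begin{itemize}
\item[i)] A natural transformation induces a homotopy. In particular the
inclusion of a coreflective subcategory, viz.\ a full subcategory whose
inclusion has a right adjoint, is an equivalence on classifying spaces.
\item[ii)] (Theorem A.) A functor $f$ is an equivalence on classifying spaces
if all comma categories $f/x$ are contractible, or if all $x/f$ are.
\item[iii)] For a diagram $F$ of categories, $\colim|F|$ is the classifying
space of the Grothendieck construction $\int F$.
\item[iv)] If a diagram of spaces $F$ on $\mathcal I$ sends all morphisms to
equivalences, then $F(i)$ is the homotopy fiber of
$\colim F\to|\mathcal I|$ over $i$.
\end{itemize}

\subsection{Cobordism categories}

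Let $\Cob_2$ be the category of closed $1$--manifolds and cobordisms. For
$P\in\Cob_2$ let $\Cob_3(P)$ be the category whose objects are the surfaces with
boundary $P$ and whose morphisms are the cobordisms with lateral boundary
$P\times I$. We set $\Cob_3=\Cob_3(\emptyset)$.

A cobordism $T:P\to P'$ gives a functor $\Cob_3(P)\to\Cob_3(P')$ by gluing on
$T$ and $T\times I$. A cobordism with corners from $S$ to $S'$ with lateral
boundary $T$ is the same as a morphism $S\cup T\to S'$ in $\Cob_3(P')$. Hence
$\int\Cob_3(-)$ is Genauer's category $\Cob_3^\partial$ of surfaces with
boundary; cf.\ \cite{St}. Put $B=BSO(3)\times BG$ and
$Q=\Omega^\infty\Sigma^\infty$.

\begin{thm}[\cite{GMTW,Ge,RS}]\label{known}
There are equivalences of infinite loop spaces
\[
|\Cob_d|\simeq\Omega^{\infty-1}(MTSO(d)\wedge BG_+),\qquad
|\Cob_3^\partial|\simeq Q(\Sigma B_+),
\]
and $|\Cob_3|\to|\Cob_3^\partial|\to|\Cob_2|$ is a fibration sequence. A bundle
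$E\to X$ of $3$--manifolds with boundary is a family of endomorphisms of
$\emptyset\in\Cob_3^\partial$. The resulting map $X\to Q(B_+)$ is the
Becker--Gottlieb transfer followed by the map $E\to B$ which classifies the
vertical tangent bundle and the $G$--bundle.
\end{thm}

\subsection{Compression bodies}

\begin{df}
A morphism $K:R\to S$ of $\Cob_3(P)$ is a {\em compression body} if it is
obtained from $R\times I$ by attaching $0$-- and $1$--handles. We use the
following subcategories, and we abbreviate $\C=\C(\emptyset)$ and
$\Cb=\Cb(\emptyset)$.

\medskip
\begin{center}
\begin{tabular}{l|l|l}
Category&Objects&Morphisms\\ \hline
$\C(P)$&all surfaces&compression bodies\\
$\C_0(P)$&all surfaces&compression bodies without $1$--handles\\
$\Cb(P)$&no sphere components&compression bodies
\end{tabular}
\end{center}
\end{df}

\subsubsection{Multicurves and kernels}
A {\em multicurve} $F$ in $S$ is a closed $1$--dimensional submanifold of the
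interior on which the $G$--bundle is trivializable. It may be empty, and it may
have parallel or null--homotopic components. We do not pass to isotopy classes.
Let $\la F\ra$ be the normal subgroup of $\pi_1S$ generated by $F$. Here and
below, fundamental groups are taken component by component. Subgroups of the
form $\la F\ra$ are called {\em kernels}. They form a poset $J(S)$ under
inclusion.

Let $S_F$ be obtained by cutting along $F$ and collapsing each new boundary
circle to a point, called a {\em scar}. By van Kampen's theorem,
$\pi_1S/\la F\ra$ is the free product of a free group and the fundamental groups
of the components of $S_F$. In particular, for a simple closed curve
$c\subset S\setminus F$,
\begin{equation}\label{vk}
c\in\la F\ra\quad\Longleftrightarrow\quad c\text{ bounds a disc in }S_F .
\end{equation}
Attaching $2$--handles to $S\times I$ along $F\times0$ and filling the spheres
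at that end with balls gives a compression body $K(F)$ with target $S$. The
kernel of $\pi_1S\to\pi_1K(F)$ is $\la F\ra$.

\subsubsection{Moduli of compression bodies}
We need three results of Hatcher \cite{H1,H2}. The group
$\Diff(D^3\text{ rel }\partial)$ is contractible. So is the concordance group of
every surface. In an irreducible $3$--manifold, the space of systems of disjoint
discs with given boundary is empty or contractible.

\begin{lem}\label{bodies}
Let $N\in J(S)$.
\begin{itemize}
\item[a)] Every multicurve $F$ whose components lie in $N$ is contained in a
multicurve generating $N$. The map $\la F'\ra\mapsto\la F\cup F'\ra$ identifies
$J(S_F)$ with the poset of kernels containing $\la F\ra$.
\item[b)] For $S\in\Cb(P)$, the space of morphisms $K$ of $\Cb(P)$ with target
$S$ is equivalent to the set $J(S)$, via
$K\mapsto\ker(\pi_1S\to\pi_1K)$.
\item[c)] The covering of $S$ corresponding to $N$ is planar.
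\end{itemize}
\end{lem}

\begin{proof}
Let $K$ be a compression body with target $S$ and kernel $N$ whose source has no
spheres. It is irreducible. By Dehn's lemma, $F$ bounds disjoint discs in $K$.
Cutting along them gives a compression body $K'$ with target $S_F$
\cite[Appendix B]{Bo}. Move the belt circles of $K'$ off the scars. Together
with $F$ they generate $N$. Thus the map in a) is onto. By the free product
decomposition, taking preimages in $\pi_1S_F$ is inverse to it.

If $F$ generates $N$, then $K'$ has trivial kernel by \eqref{vk}. It is
therefore a product together with balls, and $K\cong K(F)$ relative to $S$. The
diffeomorphisms of $K$ fixing $S$ and $P\times I$ act transitively on the disc
systems spanning $F$. This orbit and the stabilizer are contractible by
Hatcher's results. The $G$--bundle extends uniquely from $S$ to $K(F)$. This
proves b).

The covering in c) lies in the boundary of the universal cover of $K$. Hence any
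two loops in it have intersection number zero.
\end{proof}

\begin{lem}\label{spheres}
Deleting sphere components, $S\mapsto\bar S$, is right adjoint to the inclusion
$\Cb(P)\subset\C(P)$. For $R\in\Cb(P)$, a morphism $R\to S$ lies in $\C_0(P)$ if
and only if its adjoint $R\to\bar S$ is invertible.
\end{lem}

\begin{proof}
The components of a compression body $R\to S$ correspond to those of $S$. Since
$R$ has no spheres, a component ending in a sphere is a ball. The space of balls
with a given boundary is contractible.
\end{proof}

\section{The category of flagged surfaces}

\subsection{Technical setup}

Let $\E$ be the category of surfaces, with arbitrary boundary, whose morphisms
are the embeddings of their interiors. Up to equivalence we may equally embed
the whole source into the interior of the target. By the isotopy extension
theorem, $\E$ is the undercategory $\emptyset/\Cob_2$. An embedding $e$ pushes
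kernels forward by $e_*\la F\ra=\la e(F)\ra$.

\begin{df}
A {\em flag} of length $p$ on $S$ is a chain of kernels
$N_1\subseteq\dots\subseteq N_p$. Let $J_p(S)$ be the set of these flags and let
$\E_p=\int_\E J_p$. Its objects are pairs $x=(S,N_\bullet)$. Its morphisms are
the embeddings $e$ with $e_*N_j=N'_j$ for all $j$.
\end{df}

We will show that $\E_p$ is contractible. For $p=0$ this is clear, since
$\emptyset$ is initial in $\E$. So fix $p\ge1$. We use two full subcategories of
$\E_p$.

\medskip
\begin{center}
\begin{tabular}{l|l}
Subcategory&Condition\\ \hline
$\Per$ (peripheral)&each $N_j$ is generated by boundary circles of $S$\\
$\Tot$ (totally compressed)&$N_p=\pi_1S$
\end{tabular}
\end{center}
\medskip

By the free product decomposition, the surfaces in $\Tot$ have genus zero.

\subsection{Systems of curves}

The next two lemmas are variants of the contractibility of disc complexes
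\cite{Mc,Gi}. The first is proved by the usual outermost arc surgery. Let $X$ be
a finite subset of the interior of $S$.

\begin{lem}\label{discs}
Let $N\neq1$ be a kernel. Let $\mathcal D$ be the simplicial complex whose
simplices are the non--empty multicurves in $S\setminus X$ all of whose
components lie in $N$ and are not null--homotopic in $S$. Then $\mathcal D$ is
contractible.
\end{lem}

\begin{proof}
The complex is not empty. We contract the full subcomplex on a finite set $V$ of
vertices. Choose a vertex $c_0$ transverse to all curves in $V$, and suppose
that it meets one of them. In the planar covering of Lemma \ref{bodies}c), all
lifts of these curves are closed, and any two transverse loops meet in an even
number of points. Fix a lift $\tilde c_0$. Consider the subarcs of $\tilde c_0$
whose two endpoints lie on one and the same lift $\tilde c$ of some $c\in V$.
Choose a minimal such arc $\alpha$.

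The interior of $\alpha$ misses $\tilde c$. Let $\tilde d$ be a lift of a curve
of $V$ which is disjoint from $\tilde c$. Close up $\alpha$ by an arc of
$\tilde c$. Then $\tilde d$ meets this loop, and hence $\alpha$, an even number
of times. By minimality it misses $\alpha$. So the image $a$ of $\alpha$ is an
arc of $c_0$ which meets $c$ only in its endpoints and misses all curves of $V$
that are disjoint from $c$. It returns to $c$ on the side from which it left,
because $\tilde c$ separates.

Surgery of $c$ along $a$ gives two curves. They lift to closed curves, so they
lie in $N$. At least one of them, say $c'$, is not null--homotopic in $S$. Drawn
close to $c\cup a$, the curve $c'$ misses $X$, $c$ and all neighbors of $c$ in
$V$, and it meets $c_0$ in fewer points than $c$ does. Replacing $c$ by $c'$ is
thus a simplicial homotopy. After finitely many steps we arrive in the star of
$c_0$.
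\end{proof}

\begin{df}
A multicurve is {\em adapted} to a flag $N_\bullet$ if all its components lie in
$N_p$ and, for each $j$, those which lie in $N_j$ generate $N_j$.
\end{df}

\begin{lem}\label{adapted}
The discrete poset $A(S,X,N_\bullet)$ of adapted multicurves in $S\setminus X$,
ordered by inclusion, is contractible.
\end{lem}

\begin{proof}
Let $w(S)=\sum(2g_i+b_i)^2$, where $g_i$ and $b_i$ are the genus and the number
of boundary circles of the $i$--th component. Then $w(S_F)\le w(S)$, with strict
inequality if $\la F\ra\ne1$. We use induction on $w$.

If $N_p=1$, the empty multicurve is a least element. Otherwise let $N$ be the
first non--trivial term of the flag. Keeping only the components which lie in
$N$ and are not null--homotopic defines a map from $A(S,X,N_\bullet)$ to the
poset of simplices of $\mathcal D$. The comma poset under a simplex $F$ consists
of the adapted multicurves containing $F$. By Lemma \ref{bodies}a), deleting $F$
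identifies it with $A(S_F,X\cup\{\text{scars}\},N'_\bullet)$. Here $N'_j$
corresponds to $N_j$ if $N_j\neq1$, and is trivial otherwise. This poset is
contractible by induction. We conclude by Theorem A and Lemma \ref{discs}.
\end{proof}

\subsection{Cutting}

An embedding can move a curve into an earlier term of the flag. To make cutting
functorial we therefore label the curves.

\begin{df}
A {\em cut system} for $x=(S,N_\bullet)$ is a multicurve $F$ with components
labeled in $\{1,\dots,p\}$, such that the part $F_{\le j}$ with labels at most
$j$ generates $N_j$ for each $j$. Let $x\setminus F$ be the surface $S$ cut along
$F$, with the flag whose $j$--th term is generated by the boundary circles coming
from $F_{\le j}$.
\end{df}

The object $x\setminus F$ is peripheral, and the inclusion $x\setminus F\to x$ is
a morphism of $\E_p$. We write $F\le F'$ if $F$ is a labeled part of $F'$ and the
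inclusion $x\setminus F'\to x\setminus F$ is a morphism of $\E_p$. The second
condition says that each component of $F'\setminus F$ with label $j$ lies in the
$j$--th term of the flag of $x\setminus F$. With the $C^\infty$ topology we get a
topological poset $\Cut(x)$.

The {\em natural label} of a curve $c\in N_p$ is the least $j$ with $c\in N_j$.
An adapted multicurve with its natural labels is a cut system.

\begin{lem}\label{natural}
Let $F$ be adapted and naturally labeled. Then $F\le F'$ for every cut system
$F'$ which contains $F$ as a labeled part.
\end{lem}

\begin{proof}
Let $c$ be a component of $F'\setminus F$ with label $j$. By \eqref{vk} it bounds
a disc in $S_{F_{\le j}}$. The components of $F$ with larger labels do not lie in
$N_j$, so none of them is in this disc. Hence the disc without its scars lies in
$S\setminus F$. There $c$ is a product of conjugates of loops around these scars.
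\end{proof}

\begin{lem}\label{cutcontr}
$\Cut(x)$ is contractible.
\end{lem}

\begin{proof}
For a cut system $F$ let $F^\natural$ consist of the components whose label is
the natural one. A component with a label $j$ that is not natural lies in
$N_{j-1}$. By induction on $j$ it follows that $F^\natural$ is adapted. By Lemma
\ref{natural}, $F\mapsto F^\natural$ preserves the order and $F^\natural\le F$.
So $\Cut(x)$ deforms onto the topological poset $A^{top}$ of adapted multicurves
ordered by inclusion.

We compare $A^{top}$ with the discrete poset $A=A(S,\emptyset,N_\bullet)$ by the
method of \cite{GRW2}. Let $W\subset A^{top}\times A$ consist of the disjoint
pairs $(E,F)$. Since $E\subset E\cup F\supset F$, the projection
$|W|\to|A^{top}|$ factors up to homotopy through $|A|$. It is thus
null--homotopic by Lemma \ref{adapted}.

On the other hand this projection is an equivalence. The nerve of $W$ is the
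diagonal of the bisimplicial space of pairs of chains
$E_0\subset\dots\subset E_q$ and $F_0\subset\dots\subset F_r$ with
$E_q\cap F_r=\emptyset$. Fix $q$ and take the fat realization in $r$.
Disjointness is an open condition, so the map to $\Ner_qA^{top}$ is a Serre
microfibration \cite[\S2]{GRW2}. Its fiber is the realization of the poset of
$F\in A$ disjoint from $E_q$. Any finitely many such $F$ are disjoint from a
sufficiently close parallel copy $E'$ of $E_q$, and
$F\subset F\cup E'\supset E'$ contracts them. So the fibers are contractible. A
microfibration with contractible fibers is an equivalence \cite[Lemma 2.2]{We}.
\end{proof}

\begin{prop}\label{cutting}
The map $|\Per|\to|\E_p|$ has a section up to homotopy.
\end{prop}

\begin{proof}
Let $\K$ be the topologically enriched category of pairs $(x,F)$ with
$F\in\Cut(x)$. A morphism $(x,F)\to(x',F')$ is a morphism $e:x\to x'$ with
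$F'\le e(F)$. For each part $F_0$ of $F$, the map $e\mapsto e(F_0)$ is a
fibration by the isotopy extension theorem. Hence $\K$ is the Grothendieck
construction of $x\mapsto\Cut(x)^{op}$. By Lemma \ref{cutcontr} the projection
$\K\to\E_p$ is an equivalence on classifying spaces.

Now $(x,F)\mapsto x\setminus F$ is a functor $\K\to\Per$, and the inclusions
$x\setminus F\to x$ form a natural transformation from it to the projection.
\end{proof}

\subsection{Passing to genus zero}

\begin{prop}\label{planar}
The map $|\Per\cap\Tot|\to|\Per|$ is an equivalence.
\end{prop}

\begin{proof}
We show that $(\Per\cap\Tot)/x$ is contractible for $x=(S,N_\bullet)\in\Per$.
This category is a product over the components of $S$, so let $S$ be connected.
If $x\in\Tot$ there is a final object. Assume $x\notin\Tot$.

Let $\hat S$ be obtained by collapsing each boundary circle which lies in $N_p$
to a point. Let $Z_j\subset\hat S$ be the set of points coming from circles in
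$N_j$, and put $Z=Z_p$. Since $\pi_1\hat S=\pi_1S/N_p\ne1$, the surface $\hat S$
is not a sphere. So a null--homotopic simple curve in $\hat S$ bounds a unique
disc, and the discs of disjoint curves are disjoint or nested. Moreover:
\begin{itemize}
\item[$(*)$] A connected genus zero subsurface of $\hat S$ whose boundary circles
are null--homotopic lies in the disc of one of them.
\end{itemize}
Otherwise the subsurface and the discs together would form a sphere.

By the isotopy extension theorem, the comma category is the topological poset of
subsurfaces $U$ of the interior of $S$ with a flag $L_\bullet$, such that
$(U,L_\bullet)\in\Per\cap\Tot$ and the inclusion is a morphism. All boundary
circles of $U$ are null--homotopic in $\hat S$. Let $D(U)$ be the union of their
discs. It is a disjoint union of discs, it contains $U$ by $(*)$, and it depends
continuously and monotonically on $U$.

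We claim that $Z_j\subset D(U)$, and that the push--forward of $L_j$ to
$D(U)\setminus Z$ is generated by the loops around $Z_j$. Let
$F\subset\partial U$ generate $L_j$, so that it generates $N_j$ in $S$. A
component of $F$ is null--homotopic in $\hat S\setminus(Z\setminus Z_j)$. Hence
its disc meets $Z$ only in $Z_j$, which gives one inclusion. Conversely let
$z\in Z_j$. By \eqref{vk} the corresponding boundary circle lies on a disc
component of $S_F$. So the component of $\hat S\setminus F$ containing $z$ has
genus zero, misses $\partial\hat S$ and contains no other point of $Z$. By $(*)$
it lies in $D(U)$. It exhibits the loop around $z$ as a product of conjugates of
components of $F$. This proves the claim.

Let $\mathcal O$ be the topological poset of disjoint unions of discs in $\hat S$
which contain $Z$ in their interior. For $D\in\mathcal O$, the surface
$D\setminus Z$ with the flag generated by the $Z_j$ is an object of the comma
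category. By the claim, the inclusions $U\subset D(U)\setminus Z$ form a natural
transformation from the identity to a functor which factors through $\mathcal O$.
Finally $\mathcal O$ is contractible, since all members of a compact family in it
contain one fixed small disc neighborhood of $Z$.
\end{proof}

\subsection{Capping off}

Let $U$ be a non--empty surface of genus zero with trivializable $G$--bundle and
without discs or spheres among its components. A {\em filling} of $U$ is a
non--empty collection of connected surfaces, called {\em regions}, with the
following properties. Each region has non--empty boundary and is glued to $U$
along all of it. The resulting surface has genus zero. Circles of $\partial U$
which are not used are called {\em free}. Fillings form a category $\Reg(U)$
whose morphisms are the diffeomorphisms, relative to $\partial U$, onto
subcollections.

\begin{lem}\label{fillings}
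$\Reg(U)$ is contractible.
\end{lem}

\begin{proof}
Let $\Reg'$ be the full subcategory of fillings which contain a disc. The space
of discs bounding a given circle of $\partial U$ is contractible. Hence the
fillings by discs alone form the poset of non--empty subsets of
$\pi_0\partial U$. This poset is contractible and coreflective in $\Reg'$, so
$\Reg'$ is contractible.

By Theorem A it remains to see that $R/\Reg'$ is contractible for a filling $R$
without discs. The fillings obtained by adding only discs to $R$ are coreflective
in $R/\Reg'$. They form the poset of non--empty sets of free circles of $R$. So
we have to find one free circle.

Consider the graph whose vertices are the regions and the components of $U$, and
whose edges are the glued circles. It is a forest, since the genus is zero. So
some vertex has at most one edge. This vertex is not a region, because no region
is a disc. It is therefore a component of $U$. Such a component has at least two
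boundary circles, and one of them is free.
\end{proof}

\begin{prop}\label{capping}
$\Tot$ is contractible.
\end{prop}

\begin{proof}
Morphisms of $\Tot$ are surjective on $H_1$. Let $\Tot_r$ be the full subcategory
of surfaces with first Betti number at most $r$. The objects of $\Tot_0$ are
unions of discs and spheres, and $\emptyset$ is initial among them. We show that
$|\Tot_{r-1}|\simeq|\Tot_r|$ for $r\ge1$.

Let $\Tot'_r$ be obtained from $\Tot_r$ by omitting the objects of Betti number
$r$ which have a simply connected component. A morphism of $\Tot_r$ whose target
has Betti number $r$ is bijective on $H_1$. So it cannot send a component that is
not simply connected into one that is. Deleting the simply connected components
of objects of Betti number $r$ is therefore right adjoint to
$\Tot'_r\subset\Tot_r$.

Now let $x=(U,L_\bullet)\in\Tot'_r$ have Betti number $r$. Since flags are pushed
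forward, $x/\Tot_{r-1}$ is a full subcategory of $U/\E$. It consists of the
embeddings $U\subset T$ for which $U$ normally generates $\pi_1T$ and $b_1(T)<r$.
Such a $T$ has genus zero. Call a component of $\overline{T\setminus U}$ a region
if its boundary is non--empty and contained in $\partial U$.

The kernel of $H_1U\to H_1T$ is spanned by the boundaries of the regions. Each of
these classes is non--zero. Indeed, a region meets a component of $U$ in at most
one circle, and $U$ has no disc components. So the condition $b_1(T)<r$ says that
there is a region, and then the regions form a filling. Conversely, gluing a
filling to $U$ gives an object of $x/\Tot_{r-1}$, because the fundamental group
of a genus zero surface is normally generated by its boundary circles.

An embedding under $U$ maps each region diffeomorphically onto a region, and the
space of collars of the free circles is contractible. Thus $\Reg(U)$ is a
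coreflective subcategory of $x/\Tot_{r-1}$. By Lemma \ref{fillings} and Theorem A
we get $|\Tot_{r-1}|\simeq|\Tot'_r|$.
\end{proof}

\begin{thm}\label{flags}
$\E_p$ is contractible for every $p\ge0$.
\end{thm}

\begin{proof}
By Propositions \ref{cutting} and \ref{planar}, the identity of $|\E_p|$ factors
up to homotopy through the inclusion of $|\Per\cap\Tot|$. This inclusion factors
through $|\Tot|$, which is contractible.
\end{proof}

\section{The homotopy type of the stabilization}

The inclusions $\C_0(P)\subset\C(P)\subset\Cob_3(P)$ are natural in
$P\in\Cob_2$. We call a map of such diagrams a {\em global equivalence} if it
induces an equivalence on $\colim_P|\cdot|$.

\subsection{Gluing is invertible}

\begin{lem}\label{invert}
Every $T:P\to P'$ induces equivalences $|\C(P)|\to|\C(P')|$ and
$|\Cob_3(P)|\to|\Cob_3(P')|$.
\end{lem}

\begin{proof}
Let $T^\dagger:P'\to P$ be the reversed cobordism. The manifold $T\times I$ is a
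cobordism, relative to the boundary, between $T^\dagger\circ T$ and $P\times I$.
A self--indexing Morse function splits it into two compression bodies
\[
T^\dagger\circ T\longrightarrow\Sigma\longleftarrow P\times I .
\]
Gluing these on gives a zig--zag of natural transformations between the functor
of $T^\dagger\circ T$ and the identity. The same holds for $T\circ T^\dagger$.
\end{proof}

\subsection{Removing the $1$--handles}

\subsubsection{Adding balls to flagged surfaces}
Adding spheres to a surface does not change its flags. So we can form
$\Y_p(P)=\int_{\C_0(P)}J_p$, with $\Y_0=\C_0$. Let $M_p(P)$ be the moduli space
of flagged surfaces with boundary $P$. Let $\Ball$ be the moduli space of finite
disjoint unions of $3$--balls. It is the free $E_\infty$ space on $B$. A morphism
of $\C_0(P)$ is a cylinder together with balls. Hence disjoint union gives an
equivalence $\Ner_q\Y_p(P)\simeq M_p(P)\times\Ball^q$, natural in $P$. Since
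$\colim_PM_p(P)=|\E_p|$, Theorem \ref{flags} yields
\begin{equation}\label{balls}
\colim_P\Ner_q\Y_p(P)\simeq|\E_p|\times\Ball^q\simeq\Ball^q .
\end{equation}
In particular the functor $\C_0\to\Y_p$ given by the trivial flag is a global
equivalence.

\subsubsection{From flags to chains}

\begin{prop}\label{onehandles}
The inclusion $\C_0(-)\to\C(-)$ is a global equivalence.
\end{prop}

\begin{proof}
Let $\X_p(P)\subset\Fun([p],\C(P))$ have all chains $S_0\to\dots\to S_p$ as
objects, and as morphisms the transformations whose components lie in $\C_0(P)$.
For fixed $q$, the simplicial space $[p]\mapsto\Ner_q\X_p(P)$ is the nerve of the
full subcategory of $\Fun([q],\C(P))$ on the chains in $\C_0(P)$. The constant
chains are coreflective in this subcategory. So, naturally in $P$,
\[
|\C(P)|\simeq\colim_{[p]\in\Delta^{op}}|\X_p(P)| .
\]
The same construction applied to $\C_0(P)$ gives the categories
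$\Fun([p],\C_0(P))$, in which the constant chains are again coreflective. It
therefore suffices to show that the inclusion of constant chains $\C_0\to\X_p$ is
a global equivalence for each $p$.

Send a chain to the surface $S_p$ with the flag whose $j$--th term is the kernel
of the compression body $S_{p-j}\to S_p$. Adding or removing balls does not change
kernels, so this is a functor $\X_p(P)\to\Y_p(P)$. It is natural in $P$ by van
Kampen's theorem. By Lemma \ref{spheres}, the objects without sphere components
form a coreflective subgroupoid on both sides. On these subgroupoids the functor
is an equivalence. Indeed, by Lemma \ref{bodies}b) a chain ending in $S_p$ amounts
to successive choices of kernels on $S_p,S_{p-1},\dots,S_1$. By Lemma
\ref{bodies}a) these choices are the same as a flag on $S_p$.

Hence $|\X_p(P)|\simeq|\Y_p(P)|$. The composite $\C_0\to\X_p\to\Y_p$ is a global
equivalence by \eqref{balls}, and the claim follows.
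\end{proof}

\subsection{The $0$--handles}

\begin{prop}\label{zerohandles}
The inclusion $\C_0(-)\to\Cob_3(-)$ is a global equivalence.
\end{prop}

\begin{proof}
The category $\C_0^\partial=\int\C_0(-)$ is a symmetric monoidal subcategory of
$\Cob_3^\partial$. Recording the $0$--handles of a morphism is a symmetric
monoidal functor to the category with one object and endomorphisms $\Ball$. By
\eqref{balls} for $p=0$ and the Barratt--Priddy--Quillen--Segal theorem, it gives
$|\C_0^\partial|\simeq Q(\Sigma B_+)$.

Let $D$ run through the fibers of the universal ball bundle over $B$. There are
two morphisms $\emptyset\to\partial D$ in $\C_0^\partial$. One is the $0$--handle
$D$. The other is the collar $\partial D\times I$, whose second end is lateral
boundary. Together they form a loop. The collar has no $0$--handles, so this
family of loops corresponds to the inclusion $B\to Q(B_+)$. Its extension to an
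infinite loop map $Q(B_+)\to\Omega|\C_0^\partial|$ is therefore an equivalence.

In $\Cob_3^\partial$ we can compose both morphisms with a collar
$\partial D\to\emptyset$. The loop then becomes the difference of the
endomorphisms $D$ and $\partial D\times I$ of $\emptyset$. Both families embed
fiberwise in the universal vector bundle. Hence for both of them the map to $B$ in
Theorem \ref{known} is homotopic to the bundle projection. Transfer followed by
projection multiplies homology by the Euler characteristic of the fiber. So the
composite
\[
Q(B_+)\to\Omega|\C_0^\partial|\to\Omega|\Cob_3^\partial|\simeq Q(B_+)
\]
comes from a self--map of $\Sigma^\infty B_+$ which acts on integral homology by
$\chi(D^3)-\chi(S^2)=-1$. It is thus an equivalence. Both classifying spaces are
connected, so the proposition follows.
\end{proof}

\subsection{Identifying the $\Omega$--spectrum}

\begin{thm}\label{main}
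For every discrete group $G$ and every closed $1$--manifold $P$, the inclusions
induce equivalences
\[
|\Cb(P)|\simeq|\C(P)|\simeq|\Cob_3(P)| .
\]
In particular, as infinite loop spaces under disjoint union,
\[
|\Cb|\simeq|\C|\simeq\Omega^{\infty-1}(MTSO(3)\wedge BG_+).
\]
\end{thm}

\begin{proof}
The first equivalence is Lemma \ref{spheres}. By Propositions \ref{onehandles}
and \ref{zerohandles}, the map
\[
\colim_P|\C(P)|\longrightarrow\colim_P|\Cob_3(P)|
\]
of spaces over $|\Cob_2|$ is an equivalence. By Lemma \ref{invert}, the induced
map of homotopy fibers over $P$ is $|\C(P)|\to|\Cob_3(P)|$. The last statement
follows from Theorem \ref{known}.
\end{proof}

\section{A cell model and the genus filtration}

\begin{assump}
In this section $G$ is trivial and all surfaces are closed.
\end{assump}

\subsection{The cell of a surface}

Let $\Sigma_g$ be the connected surface of genus $g\ge1$ and let $\Curv_g$ be its
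curve complex. For $g=1$ this is the discrete set of isotopy classes of essential
simple curves. We set
\[
L_g=\mathrm{cofiber}\bigl((\Curv_g)_{h\Diff(\Sigma_g)}\to B\Diff(\Sigma_g)\bigr).
\]
Let $J^+(S)\subset J(S)$ be the poset of non--trivial kernels.

\begin{prop}\label{cells}
The space $|\Cb|$ is obtained from a point by attaching, for each non--empty
surface $S$ without spheres, a copy of $B\Diff(S)$ along
$|J^+(S)|_{h\Diff(S)}$. If $S=\Sigma_{g_1}\amalg\dots\amalg\Sigma_{g_k}$, the
cofiber of this attachment is $(L_{g_1}\wedge\dots\wedge L_{g_k})_{h\Pi}$. Here
$\Pi$ is the group permuting components of equal genus.
\end{prop}

\begin{proof}
A non--invertible morphism $R\to S$ of $\Cb$ has non--trivial kernel. So
$w(R)<w(S)$, with $w$ as in the proof of Lemma \ref{adapted}. We add the objects
in the order of $w$. By Lemma \ref{bodies} the comma category of earlier objects
over $S$ is $J^+(S)^{op}$. This gives the attaching maps.

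Since $J(S)=\prod J(\Sigma_{g_i})$, the space $|J^+(S)|$ is the join of the
$|J^+(\Sigma_{g_i})|$. The map $F\mapsto\la F\ra$ from the simplices of $\Curv_g$
to $J^+(\Sigma_g)$ is equivariant. Its comma poset over $N$ is the complex of
essential discs in the compression body with kernel $N$. This complex is
contractible \cite[Theorem 5.3]{Mc}, so $\Curv_g\simeq|J^+(\Sigma_g)|$. The
suspension of a join is the smash product of the suspensions, and the formula
follows.
\end{proof}

The complex $\Curv_g$ is equivalent to a wedge of spheres of dimension $2g-2$
\cite{Har}. Its reduced homology is the Steinberg module $\St_g$. Thus
\begin{equation}\label{layer}
\tilde H_k(L_g;\Z)=H_{k-2g+1}(B\Diff(\Sigma_g);\St_g).
\end{equation}

\begin{ex}\label{torus}
For $g=1$ the group $SL_2(\Z)$ acts transitively on the curves, with stabilizer
$\Z\times\Z/2$. Since $H_2(SL_2(\Z))=0$, we get an exact sequence
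\[
0\to H_2(L_1)\to\Z\oplus\Z/2\to\Z/12\to H_1(L_1)\to0 .
\]
The middle map is $(n,\epsilon)\mapsto n+6\epsilon$. So $H_1(L_1)=0$ and
$H_2(L_1)=\Z$.
\end{ex}

\subsection{Trading genus for dimension}

Let $\Cb_{\le g}\subset\Cb$ be the full subcategory of surfaces for which the sum
of the genera of the components is at most $g$. It has finitely many objects up
to isomorphism.

\begin{thm}\label{genus}
The space $|\Cb_{\le g}|$ is simply connected, and the map
$|\Cb_{\le g}|\to\Omega^{\infty-1}MTSO(3)$ is $(2g+1)$--connected.
\end{thm}

\begin{proof}
Compressing does not raise the genus, so $|\Cb_{\le g}|$ is a union of cells of
Proposition \ref{cells}. The first cell is that of the torus. After attaching it,
the fundamental group is the quotient of $SL_2(\Z)$ by the normal closure of the
stabilizer of a curve, which is trivial. For all other $S$ the space $|J^+(S)|$ is
connected. Then $|J^+(S)|_{h\Diff(S)}\to B\Diff(S)$ is onto on fundamental groups.
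So $|\Cb_{\le g}|$ and $|\Cb|$ are simply connected by van Kampen's theorem.

For $h\ge2$ the integral coinvariants of $\St_h$ under the mapping class group
vanish \cite[\S3]{CFP}. Together with \eqref{layer} and Example \ref{torus} this
gives $\tilde H_k(L_h;\Z)=0$ for $k<2h$ and all $h\ge1$. So the cofiber belonging
to a surface of total genus $h$ has no reduced homology below degree $2h$. Hence
$H_k(|\Cb|,|\Cb_{\le g}|;\Z)=0$ for $k\le2g+1$. We conclude by the Hurewicz
theorem and Theorem \ref{main}.
\end{proof}

\subsection{The filtration of the spectrum}

Let $\Cb^{(g)}\subset\Cb$ consist of the surfaces all of whose components have
genus at most $g$. This category is symmetric monoidal and connected. So
$|\Cb^{(g)}|=\Omega^\infty\mathbf F_g$ for a connective spectrum $\mathbf F_g$.

\begin{prop}\label{spectra}
The spectra $0=\mathbf F_0\to\mathbf F_1\to\cdots$ have as their colimit the
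connective cover $\mathbf F$ of $\Sigma MTSO(3)$. Moreover
$\mathbf F_g/\mathbf F_{g-1}\simeq\Sigma^\infty L_g$.
\end{prop}

\begin{proof}
The first statement is Theorem \ref{main}. Let $i$ be the map
$|J^+(\Sigma_g)|_{h\Diff(\Sigma_g)}\to B\Diff(\Sigma_g)$. Attach $i$ freely, as a
cell of $E_\infty$ spaces, to $|\Cb^{(g-1)}|$. The result maps to $|\Cb^{(g)}|$.
In its standard filtration, the $k$--th stage arises by attaching the product of
$|\Cb^{(g-1)}|$ with the $k$--fold pushout product of $i$, modulo permutations.

Filter $\Cb^{(g)}$ by the number $k$ of components of genus $g$. The objects with
exactly $k$ of them form the category
$\Cb^{(g-1)}\times B\Diff(\amalg_k\Sigma_g)$. The comma category of the previous
stage over $S'\amalg(\amalg_k\Sigma_g)$ is the opposite of
$J(S')\times J^+(\amalg_k\Sigma_g)$, and the first factor is contractible. So the
same attachments occur, and the map is an equivalence. Passing to spectra
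preserves this pushout.
\end{proof}

\begin{rmk}
We get a spectral sequence from the groups \eqref{layer} to $H_k(\mathbf F;\Z)$.
Rationally the abutment is $\Q$ in the degrees $2,6,10,\dots$ and zero otherwise.
For $g\ge2$, duality \cite{Har} identifies the rational terms with the cohomology
$H^{6g-6-k}(M_g;\Q)$ of the moduli space. This is the counterpart for $MTSO(3)$ of
the filtration announced in \cite{BS}.
\end{rmk}

\begin{rmk}
A linear range in Theorem \ref{genus} is the most one can have. The rational
homology of $L_1$ in even degrees comes from the groups
$H_1(SL_2(\Z);\St_1\otimes\Sym^m\Q^2)\cong H^0(SL_2(\Z);\Sym^m\Q^2)$, which vanish
for $m>0$. Hence $\pi_k\mathbf F_g\otimes\Q=0$ for even $k>\max(2,6g-6)$, whereas
$\pi_{4j+2}\mathbf F\otimes\Q=\Q$ for all $j\geq 0$.
\end{rmk}

\section{Applications and Outlook}

\subsection{The stabilized surface operad}

Let $G$ be trivial and put $\StM(n)=|\C(\amalg_{n+1}S^1)|$. Gluing along boundary
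circles makes these spaces a homotopy coherent operad. It receives a map from the
operad of moduli spaces of surfaces with parametrized boundary. The infinite loop
space $|\C|$ acts on it by adding closed components. Let $\Gamma_\infty$ be the
stable mapping class group.

\begin{cor}\label{operad}
Each $\StM(n)$ is equivalent to $\Omega^{\infty-1}MTSO(3)$, and its homotopy
quotient by $|\C|$ is contractible. There is a fibration sequence
\[
Q(BSO(3)_+)\longrightarrow\Z\times B\Gamma_\infty^+\longrightarrow|\C| .
\]
\end{cor}

\begin{proof}
By Lemma \ref{invert}, disjoint union with a fixed surface is an equivalence
$|\C|\to\StM(n)$. With Theorem \ref{main} this gives the first two claims. The
sequence is $\Omega|\Cob_3^\partial|\to\Omega|\Cob_2|\to|\Cob_3|$, rewritten by
Theorems \ref{known} and \ref{main} and the equivalence
$\Omega^\infty MTSO(2)\simeq\Z\times B\Gamma_\infty^+$ of \cite{MW}.
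\end{proof}

So if the closed pieces that split off are discarded, the stabilized operad is an
$E_\infty$ operad, just like the stabilized operad of linear trees in \cite{Ka}.
If they are kept, one obtains Tillmann's infinite loop space modulo the free
infinite loop space on the moduli of spheres. This makes the expected relation
between the two stabilizations precise.

The map $MTSO(2)\to\Sigma MTSO(3)$ pulls $p_1$ back to the square of the Euler
class. Hence $H^*(|\C|;\Q)$ is a polynomial algebra on classes which restrict to
the odd Mumford classes $\kappa_1,\kappa_3,\kappa_5,\dots$ on all moduli spaces.

\subsection{The homology of a group from surfaces}

Hopf's description of $H_2(G)$ can be phrased as follows: it is the set of
homomorphisms from surface groups to $G$, up to compression. This set is
$\pi_0|\Cb|$. The same category sees the higher homology as well.

\begin{cor}
For every discrete group $G$,
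\[
\pi_0|\Cb|=H_2(G;\Z),\qquad\pi_1|\Cb|=H_3(G;\Z),\qquad
\pi_2|\Cb|=\Z\oplus H_4(G;\Z),
\]
and $\pi_k|\Cb|\otimes\Q=\bigoplus_{j\ge0}H_{k+2-4j}(G;\Q)$ for all $k\geq0$.
\end{cor}

\begin{proof}
The homotopy groups of $\Sigma MTSO(3)$ in the degrees $-2,\dots,2$ are
$\Z,0,0,0,\Z$. The first three are oriented bordism groups. The last two follow
from Theorem \ref{genus} and Example \ref{torus}. Now apply the Atiyah--Hirzebruch
spectral sequence to Theorem \ref{main}, splitting off the base point of $BG$. The
rational statement follows from the Thom isomorphism and
$H^*(BSO(3);\Q)=\Q[p_1]$.
\end{proof}

\subsection{Outlook: Other tangential structures}

We used that a $G$--bundle extends over a disc in at most one way, and over a ball
in exactly one way. This fails for framings and for maps to a general background
space. We expect Theorem \ref{main} to remain true for these structures, but Lemmas
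\ref{bodies}, \ref{spheres} and \ref{fillings} would have to be replaced. The framed
case would give a genus filtration of the stable homotopy groups of spheres.

\section*{Appendix: Arcs, nodes and lattices}

This dictionary is not used in the proofs.

\subsection*{Arcs}
In \cite{Ka} an arc family is unstable if some complementary region is not a
polygon. The stabilization replaces such a region by discs, one for each of its
boundary circles. This is the passage from $S$ to $S_F$, where $F$ is the boundary
of the region, followed by discarding the closed component. The two elementary
unstable graphs of \cite{Ka} correspond to an annulus and to a torus with one hole.

\subsection*{Nodes}
A multicurve $F$ is the set of vanishing cycles of a nodal degeneration, and $S_F$
is the normalization of the nodal curve. The Deligne--Mumford compactification
remembers $F$. The category $\Cb$ remembers only $\la F\ra$. It forgets the
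rational components and the positions of the nodes.

\subsection*{Lattices}
For a compression body $K:R\to S$ between closed surfaces, the kernel $I$ of
$H_1S\to H_1K$ is an isotropic summand, and $I^\perp/I\cong H_1R$. So first
homology is a functor from $\Cb$ to the category of symplectic lattices and
isotropic reductions. This is the category by which Charney and Lee \cite{CL} model
the Satake compactification.

\end{document}
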